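# The exact Sobolev threshold for semilinear generalized Tricomi equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the minimal Sobolev regularity for local solvability of $\partial_t^2u-t^m\Delta u=F(u)$, where $F$ is of power type $\kappa$. The result covers every $\kappa>1$ up to and beyond the conformal power, and it decides all endpoints. Below the conformal power, the threshold is strictly smaller than the index of Ruan, Witt and Yin. For $F(u)=|u|^\kappa$, generic data below the threshold have no local weak solution.

## 1. Introduction and results

Let $n\ge2$ and $m\ge1$ be integers and let $\kappa>1$. We consider real solutions of
$$
Lu:=\partial_t^2u-t^m\Delta u=F(u),\qquad (u,\partial_tu)|_{t=0}=d=(\varphi,\psi), \tag{1.1}
$$
where
$$
F\in C^1(\mathbb R),\qquad |F(u)|\lesssim|u|^\kappa,\qquad |F'(u)|\lesssim|u|^{\kappa-1}. \tag{1.2}
$$
Put
$$
\sigma=\frac{m+2}2,\qquad \nu=\frac1{m+2}\le\frac13,\qquad a=\frac12-\nu\ge\frac16 .
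$$
Write $\mathcal H^\gamma=H^\gamma\times H^{\gamma-2\nu}$, and $\dot{\mathcal H}^\gamma$ for the homogeneous version.

Let $B$ be an open ball or $\mathbb R^n$. A *weak solution* on $[0,T)\times B$ is a function $u\in L^\kappa_{\rm loc}([0,T)\times B)$ such that
$$
\iint \big(uL\zeta-F(u)\zeta\big)=\ell_\zeta(d):=\langle\psi,\zeta(0)\rangle-\langle\varphi,\partial_t\zeta(0)\rangle \tag{1.3}
$$
for all $\zeta\in C_c^\infty([0,T)\times B)$.

### Previous results

The scaling index is
$$\gamma_s=\frac n2-\frac{4\nu}{\kappa-1}.$$
Let $\mu_*=\sigma n+1$. The conformal power is $\kappa_*=\frac{\mu_*+2}{\mu_*-2}$, and there $\gamma_s=\nu$.

To my knowledge, the best results for general Sobolev data are those of Ruan, Witt and Yin [RWY], which follow the method of Lindblad and Sogge [LS]. They prove local existence and uniqueness for data in $\dot{\mathcal H}^\gamma$ in two regimes.

* For $\kappa\ge\kappa_*$ they reach $\gamma=\gamma_s$, with global solutions for small data. When $\gamma_s>1+\nu$ they require $F=\pm u^\kappa$ with $\kappa\in\mathbb N$.
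* For $\kappa$ in an explicit subset of $(1+4\nu/n,\kappa_*)$ they reach
$$
\gamma_{\rm RWY}=\frac{n+1}2\Big(\frac12-\frac1q\Big)-\frac a{\mu_*}. \tag{1.4}
$$
Here $q=\mu_*(\kappa-1)/2$ in their main theorem, and $q$ exceeds this value in their supplementary theorem for smaller powers. In both cases $q\ge\max\{2,\kappa\}$.

He, Witt and Yin obtained small global solutions down to a Strauss-type power. Below $\kappa_*$ they assume smooth compactly supported data [HWY1] or, for $n=2$, additional spatial and angular derivatives [HWY2].

### New results

Define
$$
\gamma_K=\frac{n+1}2\Big(\frac12-\frac1\kappa\Big)_+-a,\qquad \gamma_L=-\frac{2\nu}\kappa,\qquad \gamma_\star=\max\{\gamma_s,\gamma_K,\gamma_L\}.
$$
Call $\gamma$ **admissible** if
$$
\gamma\ge\gamma_s,\qquad\gamma\ge\gamma_K,\qquad\gamma>\gamma_L .
$$
Finally, put $\bar\gamma=\min\{4\nu,\frac12+\nu\}$, so that $\bar\gamma>\nu$.

**Theorem 1.** *Assume (1.2). Let $\gamma$ be admissible with $\gamma<1+\min\{\gamma_\star,\bar\gamma\}$. Every element of $\mathcal H^\gamma$ has a neighbourhood $\mathcal O$ and a time $T>0$ such that, for $d\in\mathcal O$, problem (1.1) has exactly one weak solution in the space $\mathcal X_T$ of Section 6. The map $d\mapsto u$ is continuous from $\mathcal O$ to $C([0,T];H^\gamma)$.*

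**Theorem 2.** *The conclusion of Theorem 1 holds with $\dot{\mathcal H}^\gamma$ and $\dot H^\gamma$ in each of the following cases:*

1. *$\gamma=\gamma_s$ is admissible and $\gamma_s<\bar\gamma$. Here small data give global solutions, bounded in $\dot H^\gamma$.*
2. *$\gamma\le0$ is admissible and $\kappa\ge1+4\nu/n$.*

**Theorem 3.** *Let $\kappa>1$ and $F(u)=|u|^\kappa$, and suppose $\gamma$ is not admissible. For $d$ in a residual subset of $\mathcal H^\gamma$, problem (1.1) has no weak solution on any cylinder $[0,T)\times B$. If $\gamma\ge\gamma_s$, this holds for every $F$ satisfying (1.2).*

**Corollary.** *Let $F(u)=|u|^\kappa$ and $\gamma_s<1+\bar\gamma$. Every $d\in\mathcal H^\gamma$ has a local weak solution if and only if $\gamma$ is admissible.*

These results improve [RWY] in four ways.

* We have $\gamma_\star<\gamma_{\rm RWY}$ throughout their range below $\kappa_*$ (Lemma 2.1). By Theorem 2, the improvement also holds in their homogeneous spaces.
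* All powers down to $1$ are covered, and the threshold is optimal.
* Small data global well-posedness in $\dot{\mathcal H}^{\gamma_s}$ extends below $\kappa_*$. For $m=1$ it starts at $\kappa=1+\frac8{3n+1}$ if $n\ge3$. If $m=1$ and $n=2$, it starts at $\frac{3+\sqrt{369}}{10}\approx2.22$, whereas $\kappa_*=3$.
* For inhomogeneous data, general $F$ is allowed for $\gamma_s<1+\bar\gamma$, instead of $\gamma_s\le1+\nu$. This includes every $\kappa>1$ if $n=2$, or if $n=3$ and $m\le6$.

| $(n,m,\kappa)$ | Index in [RWY] | Exact condition |
|---|---|---|
| $(3,1,2)$ | $8/33$ | $\gamma\ge1/6$ |
| $(2,2,2)$ | $1/10$ | $\gamma\ge0$ |
| $(2,1,2)$ | not covered; tends to $-1/24$ as $\kappa\downarrow2$ | $\gamma\ge-1/6$ |
| $(2,4,3/2)$ | not covered | $\gamma>-2/9$ |

We prove no new existence result for $\gamma_s\ge1+\bar\gamma$. As in [RWY], uniqueness is asserted in an auxiliary space.

**Method.** It is classical that free solutions gain $a$ derivatives for $t>0$; see [TT, Y]. The estimates of [RWY] retain only the fraction $a/\mu_*$ visible in (1.4). We retain the whole gain by using weighted norms that are square-summable over dyadic time intervals. Time weights were used for related global problems in [Y, HSZ]. The endpoint $\gamma=\gamma_s=-a$ needs an additional estimate in amalgam spaces.

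## 2. The three indices

**Lemma 2.1.**

(a) *If $\kappa>2$ and $\gamma_K>\gamma_s$, then $(n,m)=(2,1)$, $\kappa<9/4$ and $\gamma_K<0$. Consequently, for every $\kappa>1$, either $\gamma_s$ is admissible or $\gamma_\star<0$.*

(b) *If $\kappa>2$, then $\gamma_s-\gamma_L>n(\frac12-\frac1\kappa)$. If $\kappa\ge2$, then $\max\{\gamma_s,\gamma_K\}>\gamma_L$.*

(c) *We have $\gamma_\star<\gamma_{\rm RWY}$ wherever (1.4) applies.*

*Proof.* (a) For $\kappa>2$, the difference
$$\gamma_s-\gamma_K=\frac{n-1}4+a+\frac{n+1}{2\kappa}-\frac{4\nu}{\kappa-1}$$
increases with $n$ and $m$. Since $\frac1{\kappa-1}\le\frac2\kappa$, it is positive for $(n,m)=(3,1)$ and $(2,2)$. For $(2,1)$ it equals $\frac{5\kappa^2-3\kappa-18}{12\kappa(\kappa-1)}$, which is positive for $\kappa\ge9/4$. For $2<\kappa<9/4$ we then have $\gamma_K=\frac7{12}-\frac3{2\kappa}<0$.

(b) For $\kappa\ge2$,
$$\gamma_s-\gamma_L-n\Big(\frac12-\frac1\kappa\Big)=\frac{n+2\nu}\kappa-\frac{4\nu}{\kappa-1}\ge\frac{n-6\nu}\kappa\ge0 .$$
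The left side vanishes only for $(n,m,\kappa)=(2,1,2)$, and there $\gamma_K>\gamma_L$.

(c) From $q\ge\max\{2,\kappa\}$ we get $\gamma_{\rm RWY}>\gamma_K$. Also $\gamma_{\rm RWY}\ge-a/\mu_*>\gamma_L$, because $m\kappa\le3m<4\mu_*$. Finally, $q\ge\mu_*(\kappa-1)/2$ gives
$$\gamma_{\rm RWY}-\gamma_s\ge\Big(4\nu-\frac{n+1}{\mu_*}\Big)\Big(\frac1{\kappa-1}-\frac1{\kappa_*-1}\Big)>0.\qquad\square$$

## 3. Linear estimates

Let $y_0,y_1$ solve $y''+t^my=0$ with initial values $(1,0)$ and $(0,1)$. Put $U_i(t)=y_i(t|D|^{2\nu})$, and let $U$ denote either operator. The solution of $Lu=f$ with data $d$ is $Sd+Gf$, where
$$
Sd=U_0\varphi+U_1|D|^{-2\nu}\psi,\qquad Gf(t)=\int_0^tE(t,t')f(t')\,dt',
$$
$$
E(t,t')=|D|^{-2\nu}\big(U_1(t)U_0(t')-U_0(t)U_1(t')\big).
$$

We write $\tau=t^\sigma$ and $\tau'=(t')^\sigma$ throughout. The functions $y_i(\rho^{2\nu})$ are multiples of $\rho^\nu J_{\mp\nu}(\rho/\sigma)$. By the Hankel asymptotics, the multiplier of $U(t)$ is
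$$
\sum_\pm e^{\pm i\tau|\xi|/\sigma}b_\pm(\tau|\xi|),\qquad |(\rho\partial_\rho)^lb_\pm(\rho)|\lesssim_l\langle\rho\rangle^{-a}\quad(\rho>0). \tag{3.1}
$$

Let $P_j$ be the Littlewood–Paley projection to $|\xi|\sim2^j$. Let $I_k=\{t:2^k\le\tau<2^{k+1}\}$, so that $|I_k|\sim2^{2\nu k}$. Write $L^s_k$ for $L^s(I_k,dt/t)$ and set
$$
\|u\|_{X(s,q,w)}=\Big(\sum_{k\in\mathbb Z}2^{2kw}\|u\|_{L^s_kL^q}^2\Big)^{1/2}.
$$
Functions on $(0,T)$ are extended by zero. With $\theta=\frac12-\frac1q$, consider the conditions
$$
2\le q<\infty,\qquad\gamma=n\theta-w,\qquad 0<w\le a+\tfrac{n-1}2\theta,\qquad w<a+\tfrac1s. \tag{H}
$$
Under (H), $\gamma=-a$ holds exactly when $(q,w)=(2,a)$.

**Lemma 3.1.** *Let $2\le s<\infty$ and $2\le q\le\infty$. If $0\le c\le\frac{n-1}2\theta$ and $c<1/s$, then*
$$
\|UP_jg\|_{L^s_kL^q}\lesssim2^{jn\theta}\,2^{-(a+c)(j+k)_+}\|g\|_2 . \tag{3.2}
$$
*If (H) holds and $\gamma\ne-a$, then*
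$$
\|Ug\|_{X(s,q,w)}\lesssim\|g\|_{\dot H^\gamma}. \tag{3.3}
$$

*Proof.* By scaling, take $j=0$. The multiplier of $U(t)U(t')P_0^2$ has phases $(\pm\tau\pm\tau')|\xi|/\sigma$, and $\tau+\tau'\ge|\tau-\tau'|$. Interpolating the stationary phase bound for the wave kernel with the $L^2$ bound gives
$$
\|U(t)U(t')P_0^2\|_{L^{q'}\to L^q}\lesssim\langle\tau\rangle^{-a}\langle\tau'\rangle^{-a}\langle\tau-\tau'\rangle^{-2c}.
$$
Let $B_k=UP_0:L^2\to L^s_kL^q$. Then $\|B_k\|\lesssim1$ and
$$
\|B_kB_l^*\|\lesssim2^{-a(k+l)-2c\max(k,l)}=2^{-(a+c)(k+l)}2^{-c|k-l|}. \tag{3.4}
$$
For $|k-l|\ge2$ this is Hölder's inequality. For $|k-l|\le1$ it is Young's inequality, since $|\tau|^{-2c}\in L^{s/2}_{\rm loc}$. Taking $k=l$ proves (3.2).

We next prove (3.3) for $P_0g$. If $w>a$, take $c=w-a$ and apply Schur's test to (3.4). If $w\le a$, there is a permitted $c$ with $w<a+c$, and we sum (3.2) over $k$. The general case follows from scaling, Minkowski's inequality and $\|v\|_q\lesssim(\sum_j\|P_jv\|_q^2)^{1/2}$. $\square$

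For the forcing term, put $\tilde\theta=\frac1p-\frac12$ and $\omega=\gamma-2\nu+n\tilde\theta$. Consider the conditions
$$
1\le p\le2,\qquad\tilde w<2\nu,\qquad\omega\le2\nu-\tilde w,\qquad\omega<a+\min\{\tfrac{n-1}2\tilde\theta,\tfrac12\}. \tag{D}
$$

**Lemma 3.2.** *Assume (D), and let $f_k=2^{k\tilde w}\|f\|_{L^2_kL^p}$. There is $\varepsilon>0$ such that*
$$
2^{j(\gamma-2\nu)}\Big\|\int_{I_k}U(t)P_jf(t)\,dt\Big\|_2\lesssim2^{-\varepsilon|j+k|}f_k \tag{3.5}
$$
*for $j\ge0\ge k$. If $\omega=2\nu-\tilde w$, this holds for all $j,k\in\mathbb Z$.*

*Proof.* Choose $0\le c\le\frac{n-1}2\tilde\theta$ with $c<\frac12$ and $\omega<a+c$. By the dual of (3.2) with $s=2$, the left side is at most a constant times
$$2^{j\omega+k(2\nu-\tilde w)-(a+c)(j+k)_+}f_k .$$
Choose $\omega'\in[\omega,2\nu-\tilde w]$ with $0<\omega'<a+c$. In the stated ranges, $j\omega+k(2\nu-\tilde w)\le(j+k)\omega'$, which gives (3.5). $\square$

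The next lemma uses the Christ–Kiselev lemma [CK]: if an integral operator with continuous operator-valued kernel is bounded from $L^2$ to $L^s$ in time, with $s>2$, then its truncation to $t'>t$ obeys the same bound up to a constant depending on $s$.

**Lemma 3.3.** *Assume (H) with $2<s<\infty$; the value $\gamma=-a$ is allowed. Let $f_k$ denote a Banach-space-valued $L^2_k$ norm of $f$. Let $J\subset\mathbb Z$ and $P_J=\sum_{j\in J}P_j$. Suppose (3.5) holds for all $j\in J$, all $k$, and all $f$ supported in $(0,T)$, where $T\le\infty$. Then*
$$GP_Jf=U_0g_0+U_1g_1+R,$$
*where*
$$
\|g_0\|_{\dot H^\gamma}+\|g_1\|_{\dot H^\gamma}+\|R\|_{X(s,q,w)}+\|GP_Jf\|_{C_t\dot H^\gamma}\lesssim\|(f_k)\|_{\ell^2}.
$$

*Proof.* Write $\int_0^t=\int_0^T-\int_t^T$ in the definition of $G$. The first integral is $U_0g_0+U_1g_1$, with
$$g_0=-\int_0^T|D|^{-2\nu}U_1P_Jf\,dt,\qquad g_1=\int_0^T|D|^{-2\nu}U_0P_Jf\,dt.$$
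The sequence $z_j=\sum_k2^{-\varepsilon|j+k|}f_k$ satisfies $\|z\|_{\ell^2}\lesssim\|(f_k)\|_{\ell^2}$. Hence (3.5) bounds $g_0$ and $g_1$. Applied to $1_{(0,t)}f$, it also gives $\|GP_jf\|_{C_t\dot H^\gamma}\lesssim z_j$, and we sum by almost orthogonality.

We have $R=-\sum_{j\in J}\sum_kR_{jk}$, where
$$R_{jk}(t)=\int_{I_k\cap(t,\infty)}E(t,t')P_jf(t')\,dt'.$$
This vanishes on $I_l$ for $l>k$. For $l\le k$,
$$
2^{lw}\|R_{jk}\|_{L^s_lL^q}\lesssim\min\{1,2^{w(j+l)}\}\,2^{-\varepsilon|j+k|}f_k .
$$
For $l<k$ this follows from (3.5) and from (3.2) with $c=(w-a)_+$. For $l=k$ we also use the Christ–Kiselev lemma.

The sum over $j$ is $O(2^{-\varepsilon'(k-l)}f_k)$ with $\varepsilon'=\min\{w,\varepsilon/2\}$. Young's inequality for sequences finishes the proof. $\square$

## 4. Choice of exponents

Let $\gamma$ be as in Theorem 1. We choose $\gamma_0\le\gamma_1\le\gamma<\gamma_0+1$ of one of two types:

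* **(A)** $\gamma_0=\gamma_1$ is admissible, and either $\gamma_0\le0$ or $\gamma_0=\gamma_s<\bar\gamma$.
* **(B)** $\nu\le\gamma_0<\bar\gamma\le\gamma_1=\gamma_s$.

This is possible by Lemma 2.1(a). If $\gamma_\star<\bar\gamma$, take $\gamma_0=\gamma_\star$ when this value is admissible, and a slightly larger value otherwise. If $\gamma_\star\ge\bar\gamma$, take $\gamma_0$ slightly below $\bar\gamma$. Only type (A) occurs for $\kappa\le\kappa_*$.

Put $M=(\kappa-1)(\frac n2-\gamma_1)$. In both types,
$$\gamma_0<M\le4\nu,\qquad -a\le\gamma_0<1-a,$$
and $M=4\nu$ exactly when $\gamma_1=\gamma_s$. For small $\delta>0$, let $w=\min\{w_1,w_2,w_3\}>0$, where
$$
w_1=a+\frac{n-1}{n+1}(\gamma_0+a),\qquad w_2=\frac{M-\gamma_0}\kappa,\qquad w_3=\frac{2\nu}\kappa-\delta .
$$
Define $q,\bar q,p$ by
$$
\frac nq=\frac n2-\gamma_0-w,\qquad\frac n{\bar q}=\frac n2-\gamma_1-w,\qquad\frac1p=\frac1q+\frac{\kappa-1}{\bar q}. \tag{4.1}
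$$

**Lemma 4.1.** *For small $\delta$, we have $q\le\bar q<\infty$. Moreover, (H) and (D) hold at regularity $\gamma_0$ with $s=2\kappa$ and $\tilde w=\kappa w$. The equality $\omega=2\nu-\tilde w$ holds exactly when $\gamma_1=\gamma_s$.*

*Proof.* From (4.1),
$$
n\theta=\gamma_0+w,\qquad n\tilde\theta=M-\gamma_0-\kappa w,\qquad\omega=M-2\nu-\kappa w .
$$

*Ranges in type (A).* If $w=w_1,w_2,w_3$, then $\theta$ equals, respectively,
$$
\frac{2(\gamma_0+a)}{n+1},\qquad\frac12-\frac1{2\kappa},\qquad\frac{\gamma_0-\gamma_L-\delta}n .
$$
Each is at least $(\frac12-\frac1\kappa)_+$. For the first this is the condition $\gamma_0\ge\gamma_K$. For the third it follows from admissibility and Lemma 2.1(b). Together with $w\le w_2$, this gives $\max\{2,\kappa\}\le q=\bar q\le2\kappa$. Thus $p=q/\kappa\in[1,2]$.

*Ranges in type (B).* Here $\theta>0$ and $n/\bar q=\frac{4\nu}{\kappa-1}-w>0$. Also $0\le n\tilde\theta\le3\nu\le n/2$, so $p\in[1,2]$.

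*Condition (H).* The inequality $w\le a+\frac{n-1}2\theta$ is equivalent to $w\le w_1$. Moreover $w<\frac2{3\kappa}<\frac1{2\kappa}+a$.

*Condition (D).* We have $\kappa w<2\nu$ and
$$\omega\le2\nu-\kappa w<2\nu\le a+\tfrac12,$$
with equality at the first step exactly when $M=4\nu$. It remains to prove $\omega<a+\frac{n-1}2\tilde\theta$, which is equivalent to
$$\gamma_0+a+\tfrac{n+1}2\tilde\theta<1. \tag{4.2}$$
If $w=w_3$, then $\omega\le\kappa\delta<a$. If $w=w_2$, then $\tilde\theta=0$ and (4.2) is immediate.

If $w=w_1$, the left side of (4.2) equals $\frac{n+1}2(\theta+\tilde\theta)$. Since $\gamma_1\ge-a$, we have $\kappa-1\ge2M/(n+2a)$. Using $w_1\ge a$, we obtain
$$
\theta+\tilde\theta=\frac{M-(\kappa-1)w_1}n\le\frac M{n+2a}\le\frac4{3n+1}<\frac2{n+1}.\qquad\square
$$

## 5. The endpoint $\gamma_0=\gamma_s=-a$

Estimate (3.3) is unavailable here, and scaling does not allow us to increase the weight. We change the spatial norm instead.

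In this case $\kappa=1+\frac8{(m+2)n+m}$, which is never $2$. Admissibility therefore gives $\kappa<2$ and $\kappa a<2\nu$. In Section 4 we have $q=2$, $w=a$, $p=2/\kappa\in(1,2)$ and $\omega=2\nu-\kappa a>0$.

Let $\|v\|_{\ell^r_kL^\rho}$ be the $\ell^r$ norm of the numbers $\|v\|_{L^\rho(Q)}$, where $Q$ runs over the dyadic cubes of side $2^k$. For $1\le r\le\infty$, put
$$
\vartheta=\frac12-\frac1r,\qquad\|v\|_{A^r_k}=2^{-kn\vartheta}\|v\|_{\ell^r_kL^{r'}} .
$$
Then $A_k^2=L^2$, and $A^r_k$ and $A_k^{r'}$ are in duality. For $r\ge2$ we have $\|v\|_{A^r_k}\le\|v\|_2$.

Fix $r>2$ close to $2$, and define
$$
\|u\|_Z=\Big(\sum_k2^{2ka}\|u\|^2_{L^{2\kappa}_kA^r_k}\Big)^{1/2},\qquad f_k=2^{k\kappa(a-n\vartheta)}\|f\|_{L^2_k\ell_k^{r/\kappa}L^{r'/\kappa}} . \tag{5.1}
$$
Note that $X(2\kappa,2,a)\subset Z$.

**Lemma 5.1.** *We have $\|Ug\|_Z\lesssim\|g\|_{\dot H^{-a}}$. With $f_k$ as in (5.1), estimate (3.5) holds for $\gamma=-a$ and all $j,k$.*

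*Proof. The free estimate.* By (3.1), $W(t)=(\tau|D|)^aU(t)$ is uniformly bounded on $L^2$. We claim that
$$
\|W(t)W(t')\|_{A^1_l\to A^\infty_k}\lesssim2^{-|k-l|/16}\qquad(t\in I_k,\ t'\in I_l). \tag{5.2}
$$
By symmetry and scaling, take $k=0$ and $\delta=2^l\le1$. It suffices to consider $h$ supported in one cube of side $\delta$ and centre $x_0$, with $|h|\le\delta^{-n/2}$. We must bound $W(t)W(t')h$ in $L^1$ of an arbitrary unit cube.

The multiplier of $W(t)W(t')$ is a sum of four terms $e^{i\rho|\xi|}c(\xi)$. Here $\rho=(\pm\tau\pm\tau')/\sigma$ and $|\partial^\alpha c(\xi)|\lesssim|\xi|^{-|\alpha|}$.

Let $0<\eta\le1$. Where $\big||x|-|\rho|\big|\ge\eta$, the phase $x\cdot\xi+\rho|\xi|$ has gradient of size at least $\eta$. Integration by parts bounds the part of the kernel at frequency $2^j\ge1$ by $C2^{jn}(1+2^j\eta^2)^{-n-1}$. Lower frequencies contribute $O(1)$. Thus the kernel is $O(\eta^{-2n})$ there.

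Take $\eta=\delta^{1/8}$ and let
$$\Sigma=\big\{x:\big||x-x_0|-\tau/\sigma\big|\le C\eta\big\}.$$
Outside $\Sigma$,
$$|W(t)W(t')h|\lesssim\eta^{-2n}\|h\|_1\le\delta^{n/4}.$$
On $\Sigma$, the $L^1$ norm is $O(|\Sigma|^{1/2}\|h\|_2)=O(\delta^{1/16})$. This proves (5.2).

Interpolating (5.2) with the $L^2$ bound in these mixed-norm spaces gives
$$\|W(t)W(t')\|_{A^{r'}_l\to A^r_k}\lesssim2^{-\varepsilon|k-l|}$$
for some $\varepsilon>0$. The $TT^*$ argument and Schur's test, as in Lemma 3.1, give the free estimate.

*The forcing estimate.* Since $\kappa(a+\frac n2)=a+\frac n2+4\nu$, both sides of (3.5) scale in the same way. We may therefore take $k=0$. Put $p_1=r'/\kappa$ and $p_2=r/\kappa$. Both lie in $(1,2)$.

Let $j\le0$. Convolution with a Schwartz function maps $\ell_0^{p_2}L^1$ to $L^{p_2}$. By Bernstein's inequality, the left side of (3.5) is then $O(2^{j(\omega-n\kappa\vartheta)}f_0)$. For $r$ close to $2$ we have $\omega-n\kappa\vartheta>0$.

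Let $j>0$. For unit cubes $Q$, put
$$h_Q=2^{j(-a-2\nu)}\int_{I_0}UP_j(1_Qf)\,dt.$$
The last inequality in (D) is strict, so it persists when $p$ is replaced by $p_1$. The dual of (3.2) therefore gives $\|h_Q\|_2\lesssim2^{-\varepsilon j}\|f\|_{L^2_0L^{p_1}(Q)}$.

For $t\in I_0$ and $|x|\ge4$, the kernel of $U(t)P_j$ is $O((2^j|x|)^{-K})$ for every $K$. Hence, for unit cubes $Q'$,
$$
\|h_Q\|_{L^2(Q')}\lesssim2^{-\varepsilon j}\langle\operatorname{dist}(Q,Q')\rangle^{-n-1}\|f\|_{L^2_0L^{p_1}(Q)} .
$$
Young's inequality and $\ell^{p_2}\subset\ell^2$ give $\|\sum_Qh_Q\|_2\lesssim2^{-\varepsilon j}f_0$. $\square$

## 6. Proof of Theorems 1 and 2

### The spaces

Let $0<T\le1$. We define spaces $X,\bar X,N$ of functions on $(0,T)\times\mathbb R^n$ in three cases.

1. If $\gamma_0>-a$, take
$$X=X(2\kappa,q,w),\qquad\bar X=X(2\kappa,\bar q,w),\qquad N=X(2,p,\kappa w).$$
2. If $\gamma_0=-a>\gamma_s$, keep $q=\bar q=2$ and $p=2/\kappa$. Use the same definitions with the weight $w=a$ replaced by a slightly larger $w'$. Condition (D) persists for $\tilde w=\kappa w'$, because $M<4\nu$.
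3. If $\gamma_0=-a=\gamma_s$, take $X=\bar X=Z$ and $\|f\|_N=\|(f_k)\|_{\ell^2}$, with $f_k$ from (5.1). We replace the norm of $Z$ by its supremum over spatial translates, which is an equivalent norm.

Put $\mathcal X_T=X\cap\bar X$. By (1.2) and Hölder's inequality,
$$
\|F(u)-F(v)\|_N\lesssim(\|u\|_{\bar X}+\|v\|_{\bar X})^{\kappa-1}\|u-v\|_X . \tag{6.1}
$$
We also have, uniformly in $T\le1$,
$$
\|Sd+Gf\|_{X\cap C_tH^{\gamma_0}}\lesssim\|d\|_{\mathcal H^{\gamma_0}}+\|f\|_N . \tag{6.2}
$$

To prove (6.2), note first that $U:\dot H^{\gamma_0}\to X$ is bounded. This is (3.3) in case 1 and Lemma 5.1 in case 3. In case 2 it follows from $\tau^a\|U(t)g\|_2\lesssim\|g\|_{\dot H^{-a}}$ and $w'>a$. This handles $SP_{\ge0}d$. The function $SP_{<0}d$ is continuous on $[0,1]$ with values in every $H^K$, so it lies in $X$ because the weight is positive.

In case 3, Lemmas 5.1 and 3.3 with $J=\mathbb Z$ bound $Gf$, since $\dot H^{-a}\subset H^{-a}$. In cases 1 and 2, Lemmas 3.2 and 3.3 bound $GP_{\ge0}f$. In those cases $\tilde w<2\nu$ implies $N\subset L^1_tL^p_x$. The multiplier of $E(t,t')$ is bounded for $t,t'\le1$ and $|\xi|\lesssim1$. Thus $GP_{<0}f$ is bounded in every $C_tH^K$, and (6.2) follows.

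### Weak solutions and the integral equation

The spaces $X$ and $N$ embed in $L^1_{\rm loc}([0,T)\times\mathbb R^n)$. In cases 1 and 2 this follows from $\tilde w<2\nu$. In case 3, Hölder's inequality gives, for a ball $B$ and $k\le0$,
$$\|f\|_{L^1(I_k\times B)}\lesssim_B2^{k(2\nu-\kappa a-\kappa n\vartheta)}f_k.$$
This is summable for $r$ close to $2$, and $Z$ is treated in the same way. Since $|u|^\kappa\in N$ for $u\in\mathcal X_T$, we get $\mathcal X_T\subset L^\kappa_{\rm loc}$.

By density and (6.2), $Sd+Gf$ solves the linear problem weakly. It is the only locally integrable weak solution. Indeed, for $h\in C_c^\infty((0,T)\times\mathbb R^n)$, the function
$$\zeta(t)=-\int_t^TE(t,t')h(t')\,dt'$$
solves $L\zeta=h$. It is smooth up to $t=0$ and has compact support by finite propagation speed, so it is a test function.

Thus $u\in\mathcal X_T$ is a weak solution of (1.1) if and only if $u=Sd+GF(u)$.

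### Existence

For $0<\varrho<1$ and a translation-invariant norm $Y$, put
$$
[v]_{Y,\varrho}=\Big(\int_{\mathbb R^n}\|\Delta_hv\|_Y^2\frac{dh}{|h|^{n+2\varrho}}\Big)^{1/2},\qquad\Delta_hv(x)=v(x+h)-v(x).
$$
By Plancherel's theorem,
$$\|g\|_{H^\beta}+[g]_{H^\beta,\varrho}\sim\|g\|_{H^{\beta+\varrho}}\qquad(\beta\in\mathbb R). \tag{6.3}$$

In type (A), let $\|u\|_*=\|u\|_X$. In type (B), let $\|u\|_*=\|u\|_X+[u]_{X,\gamma_1-\gamma_0}$. In both types, $\|u\|_{\bar X}\lesssim\|u\|_*$. In type (B) this follows from Minkowski's inequality and the embedding $\dot B^{\gamma_1-\gamma_0}_{q,2}\subset L^{\bar q}$.

Applying (6.1) and (6.2) to functions and to their differences $\Delta_h$, we obtain
$$
\|Sd\|_*\lesssim\|d\|_{\mathcal H^{\gamma_1}},\qquad\|GF(u)\|_*\lesssim\|u\|_*^\kappa .
$$
Fix a small $\eta>0$ and let $\mathcal O_T=\{d\in\mathcal H^{\gamma_1}:\|Sd\|_*<\eta\}$. This set is open and translation invariant. By dominated convergence, each $d\in\mathcal H^{\gamma_1}$ belongs to $\mathcal O_T$ for small $T$.

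The set $\{\|u\|_*\le2\eta\}$ is complete in the metric of $X$, by Fatou's lemma. For $d\in\mathcal O_T$, the map $u\mapsto Sd+GF(u)$ preserves this set and is a contraction on it. Its fixed point $u_d$ satisfies
$$
\|u_d-u_{d'}\|_{X\cap C_tH^{\gamma_0}}\lesssim\|d-d'\|_{\mathcal H^{\gamma_0}}\qquad(d,d'\in\mathcal O_T). \tag{6.4}
$$

### Uniqueness

Suppose $u,v\in\mathcal X_T$ are solutions with the same data and agree on $(0,t_0)$, where $0\le t_0<T$. For $I=(t_0,t_0+\delta)$, estimates (6.1) and (6.2) give
$$
\|1_I(u-v)\|_X\lesssim(\|1_Iu\|_{\bar X}+\|1_Iv\|_{\bar X})^{\kappa-1}\|1_I(u-v)\|_X .
$$
The first factor on the right tends to zero with $\delta$. Hence $u=v$ on a longer interval, and therefore on $(0,T)$.

### Regularity and continuous dependence

If $\gamma=\gamma_0$, both follow from (6.4). Otherwise let $\varrho=\gamma-\gamma_0\in(0,1)$, and write $\|\cdot\|$ for the norm of $\mathcal H^{\gamma_0}$. Applying (6.4) to translates gives
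$$\|\Delta_hu_d\|_{C_tH^{\gamma_0}}\lesssim\|\Delta_hd\|.$$
For $d\in\mathcal O_T\cap\mathcal H^\gamma$, (6.3) and dominated convergence yield $u_d\in C_tH^\gamma$.

If $d_i\to d$ in $\mathcal H^\gamma$, this bound and (6.4) give
$$
\|\Delta_h(u_{d_i}-u_d)\|_{C_tH^{\gamma_0}}\lesssim\|\Delta_h(d_i-d)\|+\min\{\|d_i-d\|,\|\Delta_hd\|\}.
$$
Both terms tend to zero in $L^2(|h|^{-n-2\varrho}dh)$. Thus $u_{d_i}\to u_d$ in $C_tH^\gamma$, and Theorem 1 is proved.

### Homogeneous spaces

For Theorem 2, use type (A) with $\gamma_0=\gamma$.

If $\gamma=\gamma_s$, then (3.5) holds for all $j,k$. Lemma 3.3 with $J=\mathbb Z$ gives (6.2) in homogeneous spaces, uniformly for $T\le\infty$. The same contraction applies, with $T=\infty$ for small data.

In part 2 we may therefore assume $\gamma>\gamma_s$. Since $\gamma\le0$, we have $\dot{\mathcal H}^\gamma\subset\mathcal H^\gamma$. The terms $Sd$ and $GP_{\ge0}f$ are bounded in $C_t\dot H^\gamma$, by (3.1) and Lemma 3.3. Finally, $M\ge n(\kappa-1)/2\ge2\nu$, so
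$$\gamma+n\tilde\theta=M-\kappa w>0.$$
By Bernstein's inequality, $P_{<0}$ maps $L^p$ to $\dot H^\gamma$. This bounds $GP_{<0}f$ in $C_t\dot H^\gamma$ and proves Theorem 2. $\square$

## 7. Proof of Theorem 3

Every cylinder contains one from a fixed countable family. By Baire's theorem, it suffices to show that the set $\mathcal S$ of data having a weak solution on one fixed cylinder $[0,T)\times B$ is meagre.

We may assume $T\le1$ and that $B$ is centred at $0$. Fix nonnegative cutoffs $\chi_0\in C_c^\infty([0,T))$ and $\chi_1\in C_c^\infty(B)$, both equal to $1$ near the origin. The norm of $\ell_\zeta$ on $\mathcal H^\gamma$ satisfies
$$\|\ell_\zeta\|\gtrsim\|\zeta(0)\|_{H^{2\nu-\gamma}}.$$

**Case 1: $\gamma<\gamma_s$ and $F(u)=|u|^\kappa$.** We use the test function method [MP]; see [II] for its use with rough data. For an integer $K\ge2\kappa'$ and $0<\delta\le1$, let
$$\zeta_\delta=\big(\chi_0(\delta^{-2\nu}t)\chi_1(x/\delta)\big)^K.$$
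Then $|L\zeta_\delta|\lesssim\delta^{-4\nu}\zeta_\delta^{1/\kappa}$. By (1.3) and Young's inequality, every $d\in\mathcal S$ satisfies
$$
\ell_{\zeta_\delta}(d)\le C\delta^{n+2\nu-4\nu\kappa'}\qquad(0<\delta\le1), \tag{7.1}
$$
with $C$ independent of $d$.

On the other hand, $\|\ell_{\zeta_\delta}\|\gtrsim\delta^{n/2+\gamma-2\nu}$. The ratio of this norm to the right side of (7.1) is at least $c\delta^{\gamma-\gamma_s}$, which tends to infinity as $\delta\to0$.

For Schwartz data, $\ell_{\zeta_\delta}(d)=O(\delta^n)=o(\|\ell_{\zeta_\delta}\|)$. By density, $\ell_{\zeta_\delta}(d)=o(\|\ell_{\zeta_\delta}\|)$ for every $d$. So the supremum of $\ell_{\zeta_\delta}$ over any fixed ball of radius $\varepsilon$ is $(\varepsilon+o(1))\|\ell_{\zeta_\delta}\|$. The closed set defined by (7.1) therefore has empty interior.

In the remaining cases, $\gamma\ge\gamma_s$ and $F$ is any function satisfying (1.2). For $d\in\mathcal S$ and test functions supported in a fixed compact set, (1.3) gives
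$$|\ell_\zeta(d)|\le C_d\,\mathcal N(\zeta),\qquad \mathcal N(\zeta):=\|L\zeta\|_{L^{\kappa'}}+\|\zeta\|_{L^\infty}.$$
By the Banach–Steinhaus theorem, it suffices to find such test functions with $\|\ell_\zeta\|/\mathcal N(\zeta)$ unbounded.

**Case 2: $\gamma<-a$.** For large $\lambda$, let
$$z=y_0(\lambda^{2\nu}t)\cos(\lambda x_1),\qquad\zeta=\chi_0\chi_1z.$$
Since $Lz=0$, each term of $L\zeta$ contains a derivative of a cutoff. Terms with a derivative of $\chi_0$ are supported away from $t=0$, and the others carry the factor $t^m$. By (3.1) and $t^m\langle\lambda\tau\rangle^{-a}\lesssim\lambda^{-a}$, we get $\mathcal N(\zeta)\lesssim\lambda^{1-a}$.

Also $\|\ell_\zeta\|\gtrsim\lambda^{2\nu-\gamma}$. The ratio is at least $c\lambda^{-a-\gamma}\to\infty$.

**Case 3: $-a\le\gamma<\gamma_K$.** By Lemma 2.1(a), $n=2$, $m=1$ and $2<\kappa<9/4$. We use a Knapp packet.

Let $h\ne0$ be a real Schwartz function on $\mathbb R$ with $\hat h\in C_c^\infty(\mathbb R\setminus\{0\})$. Let $z(t,x_1)$ be the one-dimensional free solution with data $(h(\lambda x_1),0)$. By (3.1), $z(t)$ is a sum of translates of functions $\tilde h(\lambda x_1)$, where $\tilde h$ has Schwartz seminorms $O(\langle\lambda\tau\rangle^{-a})$. Hence, for $1\le\rho\le\infty$,
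$$
\|z(t)\|_{L^\rho(\mathbb R)}+\lambda^{-1}\|\partial_1z(t)\|_{L^\rho(\mathbb R)}\lesssim\lambda^{-1/\rho}\langle\lambda\tau\rangle^{-a}.
$$
The same bound holds for $\lambda^{-1}\partial_tz$ on the support of $\chi_0'$.

Let $\zeta=\chi_0(t)\chi_1(x_1,\lambda^{1/2}x_2)z$. Two derivatives in $x_2$ cost a factor $\lambda$. As in Case 2,
$$
\|L\zeta\|_{L^{\kappa'}}\lesssim\lambda^{1-a-\frac3{2\kappa'}},\qquad\|\zeta\|_{L^\infty}\lesssim1,\qquad\|\ell_\zeta\|\gtrsim\lambda^{2\nu-\gamma-\frac34}.
$$
The first exponent is positive, because $a=1/6$ and $\kappa'>9/5$. The ratio is therefore at least
$$c\lambda^{\frac34-\frac3{2\kappa}-a-\gamma}=c\lambda^{\gamma_K-\gamma}\to\infty.$$

**Case 4: $\max\{\gamma_s,\gamma_K\}\le\gamma\le\gamma_L$.** By Lemma 2.1(b), $\kappa<2$.

Let $h=\chi y_0$, where $\chi$ is smooth, equals $1$ on $[0,1]$ and vanishes on $[2,\infty)$. Then $H=h''+t^mh$ is supported in $[1,2]$. For a fixed large $j_0$, put
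$$
\zeta_K=\chi_1(x)\sum_{j=j_0+1}^{j_0+K}2^{-j(1+1/\kappa)}h(2^jt)\cos(2^{\sigma j}x_1).
$$
Clearly $\|\zeta_K\|_{L^\infty}\lesssim1$. The terms of $L\zeta_K$ with no derivative on $\chi_1$ are
$$2^{j/\kappa'}H(2^jt)\chi_1(x)\cos(2^{\sigma j}x_1).$$
They have essentially disjoint time supports and bounded $L^{\kappa'}$ norms. The remaining terms of index $j$ have $L^{\kappa'}$ norm $O(2^{-\sigma j})$. Thus $\mathcal N(\zeta_K)\lesssim K^{1/\kappa'}$.

On a small fixed ball about the frequency $(2^{\sigma j},0,\dots,0)$, the $j$-th term dominates the Fourier transform of $\zeta_K(0)$, provided $j_0$ is large. Hence
$$
\|\zeta_K(0)\|^2_{H^{2\nu-\gamma}}\gtrsim\sum_{j=j_0+1}^{j_0+K}2^{2\sigma j(\gamma_L-\gamma)}\ge K .
$$
The ratio is at least $cK^{1/2-1/\kappa'}$, which tends to infinity because $\kappa<2$.

These four cases exhaust the non-admissible values of $\gamma$, so Theorem 3 is proved. $\square$

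The Corollary follows from Theorems 1 and 3 and the inclusions between the spaces $\mathcal H^\gamma$.

**Remark.** The obstruction is local. Multiplying bad data by a cutoff gives compactly supported data with no local weak solution. Such data lie in $\dot{\mathcal H}^\gamma$ when $\gamma>2\nu-n/2$. Since $\gamma_\star\ge-a>2\nu-n/2$, the thresholds in Theorem 2 are also optimal.

## References

[CK] M. Christ, A. Kiselev, *Maximal functions associated to filtrations*, J. Funct. Anal. 179 (2001), 409–425.

[HSZ] D. He, Y. Sun, K. Zhang, *Global existence for small amplitude semilinear wave equations with time-dependent scale-invariant damping*, arXiv:2501.01670.

[HWY1] D. He, I. Witt, H. Yin, *On the global weak solution problem of semilinear generalized Tricomi equations, II*, Pacific J. Math. 314 (2021), 29–80.

[HWY2] D. He, I. Witt, H. Yin, *On semilinear Tricomi equations with critical exponents or in two space dimensions*, arXiv:1704.07051.

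[II] M. Ikeda, T. Inui, *Some non-existence results for the semilinear Schrödinger equation without gauge invariance*, J. Math. Anal. Appl. 425 (2015), 758–773.

[LS] H. Lindblad, C. D. Sogge, *On existence and scattering with minimal regularity for semilinear wave equations*, J. Funct. Anal. 130 (1995), 357–426.

[MP] E. Mitidieri, S. I. Pohozaev, *A priori estimates and blow-up of solutions to nonlinear partial differential equations and inequalities*, Proc. Steklov Inst. Math. 234 (2001).

[RWY] Z. Ruan, I. Witt, H. Yin, *Minimal regularity solutions of semilinear generalized Tricomi equations*, Pacific J. Math. 296 (2018), 181–226; arXiv:1608.01826.

[TT] K. Taniguchi, Y. Tozaki, *A hyperbolic equation with double characteristics which has a solution with branching singularities*, Math. Japon. 25 (1980), 279–300.

[Y] K. Yagdjian, *Global existence for the n-dimensional semilinear Tricomi-type equations*, Comm. Partial Differential Equations 31 (2006), 907–944.
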